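\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title{Clifford-Wolf translations of homogeneous spaces\\ with positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wolf's Homogeneity Conjecture predicts that the quotient of a simply connected homogeneous Riemannian manifold by a discrete group of Clifford-Wolf translations is homogeneous. We treat compact spaces of positive Euler characteristic with arbitrary invariant metrics, and classify the automorphisms of the connected isometry group $G$ that Clifford-Wolf translations induce. It follows that the conjecture holds for all such spaces of $G$, Riemannian or Finsler, if and only if each simple factor of $G$ has type $A_1$, $A_{2n}$, $G_2$, $E_7$ or $E_8$. For the classical groups we list all the coset spaces on which it can fail.
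\end{abstract}

\section{Introduction}

An isometry $\rho$ of a connected Riemannian or Finsler manifold $M$ is a Clifford-Wolf translation (CW-translation) when its displacement $d(x,\rho x)$ does not depend on $x$. Suppose that $M$ is simply connected and homogeneous, and that $\Gamma$ is a discrete group of isometries acting freely. The quotient $\Gamma\backslash M$ is homogeneous exactly when the centralizer of $\Gamma$ in the connected isometry group $I_0(M)$ is transitive, and then $\Gamma$ consists of CW-translations. The Homogeneity Conjecture asserts the converse.

Wolf proved the conjecture for symmetric spaces \cite{WO62}, and Deng and Wolf extended this to symmetric Finsler spaces \cite{DW}. It is now known to be false in general; see Yan and Zhang \cite{YZ}, who construct compact normal homogeneous counterexamples. It remains to find out where it holds. The first of the five open problems in Wolf's survey \cite{WO23} concerns compact spaces with Euler characteristic $\chi(M)>0$, and in particular the CW-translations that induce outer automorphisms of $I_0(M)$. The difficulty is that the distance function of a general invariant metric is unknown, even on a flag manifold.

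We determine all the automorphisms that occur, and so decide the conjecture for each isometry group. Groups are often named only up to local isomorphism.

\begin{theorem}\label{main}
Let $(M,F)$ be a compact simply connected Finsler manifold with $\chi(M)>0$, let $G$ be a compact connected transitive group of isometries, and let $\rho$ be a CW-translation normalizing $G$. Assume that $F$ is Riemannian or that $\rho^2$ is also a CW-translation. Then $\theta=\Ad(\rho)$ preserves each simple ideal $\g_i$ of $\g$. On $\g_i$ it is the identity, or an involution for which $(\g_i,\g_i^\theta)$ is one of
\begin{gather*}
(\mathfrak{su}(2n),\mathfrak{sp}(n)),\ n\ge2,\qquad
(\mathfrak{sp}(p+q),\mathfrak{sp}(p)\oplus\mathfrak{sp}(q)),\ p,q\ge1,\\
(\mathfrak{so}(N),\mathfrak{so}(N-1)),\ N\ge7,\qquad
(\mathfrak f_4,\mathfrak{so}(9)),\qquad(\mathfrak e_6,\mathfrak f_4).
\end{gather*}
Conversely, each of these involutions is induced by a CW-translation of order two of a Riemannian homogeneous space with $\chi>0$.
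\end{theorem}

\begin{theorem}\label{conj}
For a compact connected Lie group $G$ with trivial center, the following are equivalent.
\begin{description}
\item{(a)} The Homogeneity Conjecture holds on every compact simply connected homogeneous Riemannian manifold with $\chi(M)>0$ and $I_0(M)=G$.
\item{(b)} The same is true for Finsler manifolds.
\item{(c)} Each simple factor of $G$ has type $A_1$, $A_{2n}$, $G_2$, $E_7$ or $E_8$.
\end{description}
For every $G$, the conjecture holds on these manifolds when $|\Gamma|$ is odd. If $G$ has type $A_{2n-1}$ $(n\ge2)$, $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $F_4$ or $E_6$, there is a K\"ahler-Einstein counterexample with $|\Gamma|=2$.
\end{theorem}

For the classical groups we also find the spaces and the translations. The models used below are recalled in Section 2.

\begin{theorem}\label{classical}
Let $M=G/H$ be simply connected with $\chi(M)>0$, where $G$ is a compact simple classical group. A diffeomorphism $\rho$ which normalizes $G$ without centralizing it is a CW-translation of some $G$-invariant Riemannian metric if and only if one of the following holds.
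\begin{description}
\item{(1)} $M=SU(2n)/S(U(1)^k\times U(2n-k))$ with $n\ge2$, $1\le k\le3$, and $\rho$ is induced by a quaternionic structure on $\C^{2n}$.
\item{(2)} $M=Sp(n)/(U(1)^k\times Sp(n-k))$ with $n\ge2$, $1\le k\le2$, and $\rho$ is induced by the map $v\mapsto svj$ of $\HH^n$, where $s\in Sp(n)$, $s^2=1$, $s\ne\pm1$.
\item{(3)} $M=SO(N)/(U(n_1)\times\dots\times U(n_k)\times SO(d_1)\times\dots\times SO(d_l))$ with $N\ge7$, the number $m=n_1+\dots+n_k+l$ is odd, and $\rho=r\nu$. Here $r$ is a reflection of $\R^N$, and $\nu$ reverses all $k$ complex structures and all $l$ orientations. For $N=8$ this is meant up to triality.
\end{description}
The Homogeneity Conjecture fails for some $G$-invariant Riemannian metric on $M$ if and only if $M$ is as in (1) or (2) with $k\ge2$, or as in (3) with $H\ne U([N/2])$.
\end{theorem}

For $F_4$ and $E_6$ we do not determine all the isotropy groups that occur, and in Theorem \ref{classical} we do not list all the metrics. Some members of our families are normal homogeneous, and in view of \cite{YZ} we claim no novelty for those examples. The counterexamples of types $B_n$, $C_n$ and $F_4$ induce inner automorphisms. So the affirmative result for inner automorphisms, as it is described in the introduction of \cite{WO23}, needs exceptions in these types. We do not use it.

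The method has points in common with the work of Deng and Xu on CW-homogeneous Randers spaces \cite{DX}. They encode the minimizing geodesics from $x$ to $\rho x$ by a Killing vector field, and compare $\rho$ with its conjugates, which have the same displacement. Their Killing fields have constant length, and no nonzero field of that kind exists when $\chi(M)>0$. We attach a Killing field to each minimizing geodesic separately. It is fixed by every conjugate of $\rho$ which sends $x$ to $\rho x$. At a fixed point of a maximal torus there are enough such conjugates to determine $\theta$. A related comparison at fixed points appears in \cite[Theorem 5.2.2]{WO62}.

Section 2 collects the facts we need on spaces with $\chi>0$. The Killing fields are introduced in Section 3, and the three theorems are proved in Sections 4, 5 and 6.

\section{Preliminaries}

Finsler metrics are smooth and strongly convex, and need not be reversible. The isometry group of a compact Finsler manifold is a compact Lie group \cite{DH}.

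Let $M$ and $G$ be as in Theorem \ref{main}. The following facts are classical \cite{BdS,ON94}. Each isotropy group $H_x$ is connected and contains a maximal torus, so every element of $G$ has a fixed point. The group $G$ is a product of simple groups $G_i$ with trivial center, and $M$ is the product of homogeneous spaces $M_i$ of the $G_i$.

For a maximal torus $T$ with Weyl group $W$, write $\g=\mathfrak t\oplus\sum\m_\alpha$, where $\m_\alpha=\g\cap(\g_\alpha+\g_{-\alpha})$. The group $W$ permutes the fixed point set $M^T$. At $x\in M^T$, the tangent space is the sum of the planes $\m_\alpha\not\subset\h_x$. They are nontrivial and pairwise inequivalent $T$-modules, so they are orthogonal if $F$ is Riemannian. In that case, for any closed connected $L\supset T$, the orbit $Lx$ is the Riemannian product of the orbits of the simple factors of $L$. The orbit of the subgroup generated by $\m_\alpha$ is a point or a round sphere, the \emph{root sphere}, in which $x$ and its image under the reflection in $\alpha$ are antipodal. The sizes of the root spheres at $x$ determine the metric.

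\begin{theorem}[Onishchik \cite{ON62,ON94}]\label{oni}
Let $G$ be simple, and suppose that $I_0(M)\ne G$. Then either $G=G_2$ and $H$ is $SU(3)$ or $U(2)$, or $M$ is one of the symmetric spaces
$$Sp(n)/(U(1)\times Sp(n-1))=\C P^{2n-1},\qquad SO(2n+1)/U(n)=SO(2n+2)/U(n+1),$$
with $n\ge2$.
\end{theorem}

Every automorphism of $G$ preserves a maximal torus $T$ and a Weyl chamber. On a simple factor which it preserves, it has the form $\Ad(s)\theta_0$, with $s\in T$ and $\theta_0$ a diagram automorphism \cite{dS}. Suppose $\theta_0\ne1$ and the type is $D_n$ or $E_6$. Then the fixed algebra of $\theta_0$ has type $B_{n-1}$ or $F_4$, or type $G_2$ if $\theta_0$ has order three. Its long roots are the $\theta_0$-fixed roots, and $\theta_0$ is the identity on their root spaces. Its short roots are the averages of the other $\theta_0$-orbits of roots, and each such orbit consists of orthogonal roots \cite[\S7.9]{KA}.

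By \cite{BdS}, for a classical group the points of $M$ are ordered orthogonal decompositions into \emph{blocks} of prescribed dimensions.
\begin{description}
\item{(A)} For $SU(N)$, the blocks are complex subspaces of $\C^N$.
\item{(C)} For $Sp(n)$, they are subspaces of the right $\HH$-space $\HH^n$. Some of them, the complex blocks, carry an $\HH$-linear orthogonal complex structure. A complex block of quaternionic dimension one amounts to a line $v\C\subset\HH^n=\C^{2n}$, and reversing its structure gives $vj\C$.
\item{(BD)} For $SO(N)$, a block $P\subset\R^N$ carries either an orthogonal complex structure $I_P$ (a complex block) or an orientation (a real block). Planes count as complex blocks, and at most one block has odd dimension. These data form $O(N)/H$, and $M$ is one of its two components.
\end{description}
The blocks are inequivalent irreducible $H$-modules, and in (C) and (BD) the complex structures span the center of $\h$. Hence an equivariant map of the model permutes the blocks and reverses some complex structures and orientations.

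Hermitian products are linear in the first variable. A quaternionic structure is an antiunitary map $J$ with $J^2=-1$. The Fubini-Study metric $g_{FS}$ is normalized to have diameter $\pi/2$.

\section{Killing vector fields along minimizing geodesics}

From now on $\rho$ is a CW-translation normalizing $G$, $c$ is its displacement, and $\theta=\Ad(\rho)$. A \emph{$\rho$-geodesic at $x$} is a geodesic $\gamma:\R\to M$ which is minimizing from $\gamma(0)=x$ to $\gamma(1)=\rho x$. The next lemma is due to Ozols \cite{OZ} in the Riemannian case.

\begin{lemma}\label{ozols}
Every $\rho$-geodesic satisfies $\gamma(t+1)=\rho\gamma(t)$.
\end{lemma}

\begin{proof}
Follow $\gamma$ from $\gamma(\frac12)$ to $\rho x$, and then $\rho\gamma$ to $\rho\gamma(\frac12)$. This path has length $c$, so it is minimizing and has no corner.
\end{proof}

Regard $\g$ as a space of Killing fields, with the negative of the Killing form as inner product. For a nonconstant geodesic $\gamma$, define its \emph{momentum} $Z\in\g$ by
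$$\langle Z,Y\rangle=g_{\dot\gamma(t)}\big(\dot\gamma(t),Y(\gamma(t))\big),\qquad Y\in\g,$$
where $g$ is the fundamental tensor of $F$. A constant geodesic has momentum zero. By Noether's theorem $Z$ does not depend on $t$. It is orthogonal to $\h_{\gamma(t)}$, and it is equivariant under the isometries normalizing $G$. Since the Legendre transformation is bijective, $Z$ and $\gamma(t)$ determine $\dot\gamma(t)$. For a normal homogeneous metric on a space of a simple group, $\gamma$ is a flow curve of a multiple of $Z$.

\begin{theorem}\label{key}
Let $\gamma$ be a $\rho$-geodesic at $x$, with momentum $Z$.
\begin{description}
\item{(1)} $\theta Z=Z$.
\item{(2)} If $\rho'$ is a CW-translation with $\rho'x=\rho x$, then $\rho'\rho^{-1}$ fixes $\gamma$ pointwise.
\item{(3)} If a closed subgroup $A\subset G$ fixes $x$ and $Z$, then it fixes $\gamma$ pointwise, and $\gamma$ lies in $Lx$, where $L$ is the identity component of the centralizer of $A$.
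\item{(4)} Let $T$ be a $\theta$-stable maximal torus, $x\in M^T$, and $W^\theta$ the centralizer of $\theta|_{\mathfrak t}$ in $W$. There is a $W^\theta$-invariant set $\Psi$ of $\theta$-fixed roots such that $Z\in\sum_{\alpha\in\Psi}\m_\alpha$ and $\theta$ is the identity on this sum.
\end{description}
\end{theorem}

\begin{proof}
By Lemma \ref{ozols}, $\gamma$ and $\rho\gamma$ have the same momentum, which is (1). In (2), $\gamma$ is also a $\rho'$-geodesic, so $\rho'\gamma(t)=\gamma(t+1)=\rho\gamma(t)$. In (3), $A$ fixes $\dot\gamma(0)$ and hence $\gamma$. The component of $M^A$ through $x$ has tangent space $(\g/\h_x)^A$, so it equals $Lx$.

For (4), let $N'\subset N_G(T)$ be the preimage of $W^\theta$. If $n\in N'$, then $n\theta(n)^{-1}$ centralizes $T$ and so belongs to $T$. As $\rho x\in M^T$, the CW-translation $n\rho n^{-1}=n\theta(n)^{-1}\rho$ sends $x$ to $\rho x$. Applying (1) to it gives
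$$Z\in\mathfrak a:=\bigcap_{n\in N'}\Ad(n)\g^\theta.$$
The space $\mathfrak a$ is stable under $N'\supset T$. So it is the sum of $\mathfrak a\cap\mathfrak t$ and of the planes $\m_\alpha$ with $\alpha$ in a $W^\theta$-invariant set $\Psi$. Since $\theta$ is the identity on these planes, it fixes their roots. Finally $Z\perp\mathfrak t$, because $\mathfrak t\subset\h_x$.
\end{proof}

A Finsler metric need not split along the factors of $M$. The following lemma makes up for this.

\begin{lemma}\label{product}
Let $G=G'\times G''$ with both factors $\theta$-stable, and write $M=M'\times M''$ and $\rho=\rho'\times\rho''$ accordingly. If $\rho''$ has a fixed point, or if some $\rho$-geodesic has momentum in $\g'$, then $\rho''$ is the identity.
\end{lemma}

\begin{proof}
An isotropy group of $G''$ fixes no nonzero tangent vector of $M''$. Averaging over it and using strict convexity, we get $F(v',v'')\ge F(v',0)$, with equality only for $v''=0$. The right side does not depend on the point of $M''$, so it defines a distance $d'$ on $M'$. Thus $c\ge d'(x',\rho'x')$ at every point $(x',x'')$, with equality exactly when $\rho''x''=x''$. So one fixed point of $\rho''$ forces $\rho''$ to be the identity.

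If $Z\in\g'$, the isotropy group of $\gamma(t)$ in $G''$ fixes $Z$, and hence $\dot\gamma(t)$. Then the $M''$-component of $\gamma$ is constant, and it is a fixed point of $\rho''$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that only the listed automorphisms occur. Choose a maximal torus $T$ with a $\theta$-stable chamber, and apply Theorem \ref{key}(4). By Lemma \ref{product}, $\Psi$ contains a root of every $\theta$-stable ideal on which $\theta\ne1$. A nontrivial cycle of simple ideals has no $\theta$-fixed root, so $\theta$ preserves each $\g_i$. Fix $i$ with $\theta|_{\g_i}=\Ad(s)\theta_0\ne1$. The character lattice of $T\cap G_i$ is the root lattice $Q$.

Suppose that $\theta_0=1$. Then $s\ne1$ is annihilated by a whole Weyl group orbit of roots. Call all roots short if there is only one length. The short roots generate $Q$, so there are two lengths and $s$ is annihilated by the long roots. This gives $s=\mathrm{diag}(-1,\dots,-1,1)$ in type $B_n$, and $s=\mathrm{diag}(\pm1,\dots,\pm1)$ in type $C_n$. In type $F_4$, the quotient of $Q$ by the long root lattice is $\mathbb Z_2^2$, and each of its nontrivial characters has centralizer $\mathfrak{so}(9)$. In type $G_2$ the quotient is $\mathbb Z_3$; we exclude this case below.

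Suppose that $\theta_0$ has order $e>1$ and the type is $D_n$ or $E_6$. The fixed roots form one $W^\theta$-orbit, so they all annihilate $s$. They generate $Q^{\theta_0}$. Indeed, this lattice is generated by the orbit sums of the simple roots. Such a sum is a fixed root or equals $e\beta$, with $\beta$ a short root of the fixed algebra, and $e\beta$ is a difference of two long roots. Now $Q^{\theta_0}$ is the annihilator of the torus $\{t\theta_0(t)^{-1}\}$. Hence $s=t\theta_0(t)^{-1}$ for some $t$, and after conjugating $\rho$ we have $\theta|_{\g_i}=\theta_0$. For $e=2$ this is on the list.

\begin{lemma}
Neither the automorphism of order three of $G_2$ above nor the triality automorphism of $D_4$ occurs.
\end{lemma}

\begin{proof}
In each case we find a homomorphism $\varphi:Sp(1)\to G_i$ with $\varphi(U(1))\subset T$, and an isometry $\rho_0$ preserving $M^T$, such that $\varphi(a)\rho_0$ is conjugate to $\rho$ whenever $a$ has order three.

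For $G_2$, let $\varphi$ belong to a short root $\alpha$. The long roots take the values $0,\pm3$ on the coroot of $\alpha$, so $s=\varphi(e^{\pm2\pi i/3})$. Take $\rho_0=s^{-1}\rho$, which centralizes $G_i$.

For $D_4$, let $\varphi_1$ belong to a simple root $\alpha$ that is not fixed. The homomorphisms $\varphi_1$, $\varphi_2=\theta\varphi_1$ and $\varphi_3=\theta^2\varphi_1$ commute. Let $\varphi$ be their product and $\rho_0=\rho$. If $a^3=1$ and $b=\varphi_2(a)\varphi_3(a^2)$, then $b\rho b^{-1}=\varphi(a)\rho$.

Now take the unit quaternion $a=z+wj$ with $z=-\frac12+\frac i4$ and $w>0$, and put $t=\bar z/z=(3+4i)/5$. Both $a$ and $at$ have real part $-\frac12$, so both have order three. The CW-translations $\varphi(a)\rho_0$ and $\varphi(at)\rho_0$ agree at every $x\in M^T$. By Theorem \ref{key}(2), $\varphi(ata^{-1})$ fixes $x$. Since $t$ has infinite order, $x$ is fixed by the two distinct circles $U(1)$ and $aU(1)a^{-1}$, and hence by $Sp(1)$. As $\h_x$ is $T$-stable, $\m_\alpha\subset\h_x$. This holds for all $x\in M^T$, so $\h_x$ contains the planes of all short roots of $\g_i$. They generate $\g_i$, which contradicts effectiveness.
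\end{proof}

There remains an outer automorphism in type $A_{N-1}$, $N\ge3$. It is conjugation by an antiunitary map $J$ which reverses the order of the coordinate lines of $\C^N$. The lines interchanged by $J$ span planes $P_1,\dots,P_n$, where $n=[N/2]$. If $N$ is odd there is one more line, with a unit vector $e_0=Je_0$. The fixed roots are those of the algebras $\mathfrak{su}(P_j)$, and they form one $W^\theta$-orbit. So $J$ commutes with $\mathfrak{su}(P_j)$, which means that $J^2=-1$ on $P_j$. For even $N$ this is on the list. The next lemma holds for both parities.

Points of $M_i^T$ are labellings of the coordinate lines by the indices of the blocks. An invariant Riemannian metric on $M_i$ has the form $\sum_{p<q}a_{pq}|\xi_{pq}|^2$, where $\xi_{pq}$ is the part of $\xi\in\mathfrak{su}(N)$ from block $q$ to block $p$, with the Hilbert-Schmidt norm. We put $a_{pp}=0$ and $a_{qp}=a_{pq}$.

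\begin{lemma}\label{typeA}
The map $\rho$ acts on $M_i$ by applying $J$ to each block. If $M=M_i$ is Riemannian and $x\in M^T$ has labels $p_j,q_j$ in $P_j$, then every $\rho$-geodesic at $x$ lies in the product of the root spheres of the $P_j$, and
\begin{equation}\label{pairs}
c^2=\frac{\pi^2}4\sum_{j=1}^na_{p_jq_j}.
\end{equation}
\end{lemma}

\begin{proof}
On $M_i$ we have $\rho=J\nu$, where $\nu$ is equivariant and so permutes the labels. Apply Theorem \ref{key}(3),(4) to the subgroup of $T\cap G_i$ which is scalar on each $P_j$. It shows that the $M_i$-component of a $\rho$-geodesic at $x\in M^T$ stays in an orbit of $\prod SU(P_j)$. Hence $\nu$ preserves the unordered pair of labels in $P_1$, for every labelling.

If block $p$ has dimension at least two, the pair $\{p,p\}$ gives $\nu(p)=p$. If it has dimension one and $\nu(p)\ne p$, there is a third label $q$, and the pair $\{p,q\}$ is not preserved. So $\nu=1$. Then $\rho x$ is antipodal to $x$ in each root sphere, and (\ref{pairs}) follows.
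\end{proof}

Let $N$ be odd. Then $\rho^2$ acts on $M_i$ as the nontrivial element $J^2$ of $G_i$, which has a fixed point. By Lemma \ref{product}, $\rho^2$ is not a CW-translation. So $F$ is Riemannian. It is then a product metric, and we may assume $M=M_i$.

Exchanging the label of $e_0$ with another one in (\ref{pairs}) gives $a_{pq}=a_{pr}$ whenever $p,q,r$ label three distinct coordinate lines. Since $a_{pp}=0$, all blocks are lines, and all $a_{pq}$ with $p\ne q$ are equal. The metric is therefore normal. By Theorem \ref{key}(1), $\rho x\in\exp(\g^\theta)x$ for every $x\in M$.

Elements of $\exp(\g^\theta)$ commute with $J$ and fix $e_0$. So they preserve the function
$$f(x)=\langle J\Pi_1e_0,\Pi_2e_0\rangle,$$
where $\Pi_p$ is the projection onto the $p$-th line of $x$. As $f(\rho x)=\overline{f(x)}$, the function $f$ must be real. Choose the first two lines in $\C e_0\oplus P_1$, so that neither is orthogonal to $e_0$ and their span does not contain $e_0$. Then $\Pi_pe_0=t_pe_0+u_p$, with $t_p$ real and $u_1,u_2$ a basis of $P_1$. We have $f=t_1t_2+\langle Ju_1,u_2\rangle$, and the last term is nonzero. Acting by a unit scalar $z$ on $P_1$ multiplies that term by $\bar z^2$. This contradiction proves the first half of Theorem \ref{main}.

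\medskip
We now construct the CW-translations. Let $J$ be a quaternionic structure on $\C^{2n}$. Each line $l$ is orthogonal to $Jl$, and the minimizing geodesics from $l$ to $Jl$ are spanned by
\begin{equation}\label{curves}
v(t)=\cos\frac{\pi t}2\,v+\sin\frac{\pi t}2\,Jv,\qquad v\in l,\ |v|=1.
\end{equation}
Give $(\C P^{2n-1})^k$ the metric $\sum b_p\,g_{FS}$ with $b_p>0$, and let $M$ be a closed connected $J$-stable submanifold with the induced metric. The displacement of $J$ at $x=(l_1,\dots,l_k)\in M$ is at least
$$c_b=\frac\pi2\Big(\sum b_p\Big)^{1/2}.$$
Equality holds exactly when some $k$-tuple of curves (\ref{curves}) stays in $M$.

\begin{lemma}\label{lines}
Let $n\ge2$.
\begin{description}
\item{(1)} Let $M$ consist of the $k$-tuples of orthogonal lines. The displacement of $J$ is identically $c_b$ if $k\le3$. This is false if $k\ge4$ and $n\ge3$.
\item{(2)} Let $M$ consist of the $k$-tuples of complex lines in $\HH^n$ that span orthogonal quaternionic lines. Let $Jv=svj$, with $s$ as in Theorem \ref{classical}(2). The displacement of $J$ is identically $c_b$ if and only if $k\le2$.
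\end{description}
\end{lemma}

\begin{proof}
(1) The numbers $\omega_{pq}=\langle v_p,Jv_q\rangle$ are skew-symmetric, and for $p\ne q$
$$\langle v_p(t),v_q(t)\rangle=\tfrac12\sin(\pi t)\,(\omega_{pq}-\overline{\omega_{pq}}).$$
So we need all $\omega_{pq}$ to be real. Replacing $v_p$ by $z_pv_p$ multiplies $\omega_{pq}$ by $z_pz_q$, which achieves this for $k\le3$. For $k\ge4$ a necessary condition is the vanishing of the real analytic function
\begin{equation}\label{quartic}
\eta(x)=\mathrm{Im}\big(\omega_{13}\,\omega_{24}\,\overline{\omega_{14}}\,\overline{\omega_{23}}\big).
\end{equation}
Let $e_1,Je_1,e_2,Je_2,e_3,Je_3$ be orthonormal. Then $\eta\ne0$ when the first four lines are spanned by
$$e_1+Je_2+Je_3,\qquad-(1+i)e_1+Je_2+iJe_3,\qquad e_2,\qquad e_3.$$

(2) Fix unit vectors $v_p\in l_p$. The geodesics (\ref{curves}) are spanned by $\cos\frac{\pi t}2\,v_p+\sin\frac{\pi t}2\,sv_p\zeta_p$, where $\zeta_p$ is any unit quaternion in $\C j$. They remain quaternionically orthogonal exactly when
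$$\zeta_ph_{pq}=h_{pq}\zeta_q\quad(p\ne q),\qquad h_{pq}=v_p^*sv_q.$$
For $k=2$ this is solvable: if $h_{12}\ne0$, the planes $\C j$ and $h_{12}(\C j)h_{12}^{-1}$ of $\mathrm{Im}\,\HH$ share a line.

For $k\ge3$, choose $v_1,v_2,v_3$ spanning an $s$-stable subspace on which $s=\pm(1-2uu^*)$ for a unit vector $u$. The coordinates $u_p=v_p^*u$ can form any unit vector of $\HH^3$, and $h_{pq}=\mp2u_p\bar u_q$. If all $u_p\ne0$, the equations say that $u_p^{-1}\zeta_pu_p$ is the same for $p=1,2,3$. This unit imaginary quaternion is orthogonal to each $u_p^{-1}iu_p$. That is impossible when these three are $i,j,k$.
\end{proof}

\begin{lemma}\label{orth}
In case (3) of Theorem \ref{classical}, $r\nu$ is a CW-translation with $c^2=2(m-1)\pi^2$ for the metric
\begin{equation}\label{metric}
\|\xi\|^2=2\sum_{P\ne P'}|\xi_{PP'}|^2+4\sum_P|\xi_{PP}|^2,\qquad\xi\in\h_x^\perp.
\end{equation}
Here $P,P'$ run over the blocks of $x$, and $|\cdot|$ is the Hilbert-Schmidt norm.
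\end{lemma}

\begin{proof}
Both $r$ and $\nu$ are isometries of $O(N)/H$. Let $r=r_e$ be the reflection along the unit vector $e$. Choose a line $U_P$ in each real block. In each complex block choose a subspace $U_P$ whose orthogonal complement in $P$ is $I_PU_P$. We can do this so that the $m$-dimensional space $U=\bigoplus U_P$ contains $e$.

The map which is $-1$ on $U$ and $1$ on $U^\perp$ sends $x$ to $\nu x$. Since $m$ is odd, $U\cap e^\perp$ has an orthogonal complex structure $X$, which we extend by zero. Then $r\nu x=\exp(\pi X)x$, so $r\nu$ preserves $M$. On a real block $X_{PP}=0$. On a complex block, the part of $X_{PP}$ anticommuting with $I_P$ has square norm $\frac12|X_{PP}|^2$. Hence the curve $\exp(\pi tX)x$, $0\le t\le1$, has square length $2\pi^2|X|^2=2(m-1)\pi^2$.

Conversely, write a path from $x$ to $r\nu x$ as $g(t)x$, with $g(0)=1$ and $\xi=g^{-1}\dot g\in\h_x^\perp$. Then $g(1)=rh$, where $h$ preserves each block and reverses its complex structure or orientation. If $N$ is odd, adjoin to the odd block a line on which $O(N)$ acts trivially. Choose orthogonal complex structures $I_P$ on the real blocks too, and let $I=\sum\pm I_P$ for any choice of signs.

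The kernel of $I+hIh^{-1}$ is $I$-stable and contains the complex blocks. It also meets each real block nontrivially. Otherwise the segment from $I$ to $hIh^{-1}$ would consist of invertible skew maps on that block, although its ends have opposite Pfaffians. So the kernel has dimension at least $2m$.

Put $I(t)=g(t)Ig(t)^{-1}$. If $u$ lies in this kernel and is orthogonal to $e$ and $Ie$, then $I(1)u=-I(0)u$. There are $2m-2$ orthonormal vectors of this kind. For each of them $I(t)u$ joins antipodal points of the unit sphere, so
$$\int_0^1|[\xi,I]|^2dt=\int_0^1|\dot I(t)|^2dt\ge2(m-1)\pi^2.$$
The average of $|[\xi,I]|^2$ over the signs is $\|\xi\|^2$, which proves the lower bound.
\end{proof}

Finally let $\g=\mathfrak k\oplus\p$ be the decomposition of $(\mathfrak f_4,\mathfrak{so}(9))$ or $(\mathfrak e_6,\mathfrak f_4)$, with $T$ as above and $K=\exp\mathfrak k$. Take a long root $\psi$ with $\g_\psi\subset\mathfrak k^\C$. Let $M\subset\mathbb P(\g^\C)$ be the $G$-orbit of $x=\g_\psi$, with the metric $g_{FS}$. The map $\kappa(E)=\theta\bar E$ is an antiunitary involution, where the bar is conjugation with respect to $\g$. It induces $\theta$ on $G$ and sends $\g_\psi$ to $\g_{-\psi}\in M$. So it defines an isometry $\rho$ of $M$.

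\begin{lemma}\label{exceptional}
The isometry $\rho$ has constant displacement $\pi/\sqrt2$, and $K$ is not transitive on $M$.
\end{lemma}

\begin{proof}
We claim that for every $[E]\in M$,
\begin{equation}\label{claim}
E\perp\kappa E,\quad\text{and a path of length $\pi/\sqrt2$ in $M$ joins $[E]$ to $[\kappa E]$.}
\end{equation}
First consider the same construction for two small pairs. For $(\mathfrak{su}(4),\mathfrak{sp}(2))$ we have $E=v_1v_2^*$ with $v_1\perp v_2$, and $\kappa E=(Jv_1)(Jv_2)^*$. The path is $v_1(t)v_2(t)^*$, from Lemma \ref{lines}(1). For $(\mathfrak{sp}(2),\mathfrak{sp}(1)\oplus\mathfrak{sp}(1))$ we have $E=v\otimes v\in S^2\C^4$ and $[\kappa E]=[Jv\otimes Jv]$, with $Jv=svj$. The path is $v(t)\otimes v(t)$. So (\ref{claim}) holds for both.

We reduce to these cases. The coroot $\psi^\vee$ grades $\g^\C$ in degrees $-2,\dots,2$. The degree zero part is $\h_x^\C$, and the parts of degree $\pm2$ are $\g_{\pm\psi}$. The grading is $\theta$-stable. For a normal homogeneous metric, the normal space of $Kx$ at $x$ is therefore $\p\cap\h_x^\perp$, and $M=K\exp(\p\cap\h_x^\perp)x$. As a real module of $K\cap H_x$, this normal space is the degree one part $\p_1$ of $\p^\C$.

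For $F_4$, $\p$ is the spin module. With $\psi=(1,1,0,0)$, the weights of $\p_1$ are $\frac12(1,1,\pm1,\pm1)$, so $\p_1$ is the module $\C^4$ of $Spin(5)=Sp(2)$. For $E_6$, $\p^\C$ is the $26$-dimensional module of $F_4$. Under $Sp(3)Sp(1)$ it is $(\C^6\otimes\C^2)\oplus\C^{14}$, so $\p_1$ is the module $\C^6$ of $Sp(3)$. In both cases $K$ is not transitive, and $K\cap H_x$ is transitive on the spheres of $\p_1$. Hence
$$M=K\exp\big(\R(Y+\bar Y)\big)x\qquad\text{for any }0\ne Y\in\p_1.$$

For $F_4$, take $Y\in\g_\beta$ with $\beta=\frac12(1,1,1,1)$. The planes $\m_\psi$ and $\m_\beta$ generate $\mathfrak{sp}(2)$, on which $\theta$ is $1$ on the long and $-1$ on the short root planes. For $E_6$, take $Y=E_\alpha-\theta E_\alpha$, where $0\ne E_\alpha\in\g_\alpha$ has degree one and $\theta\alpha\ne\alpha$. Then $\alpha,-\psi,\theta\alpha$ are simple roots of a subalgebra $\mathfrak{su}(4)$, on which $\theta$ is the diagram automorphism. So every $K$-orbit meets the corresponding orbit of one of the two small pairs. Since $K$ commutes with $\kappa$, (\ref{claim}) follows.

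It remains to bound the displacement from below. Lift a path from $[E]$ to $[\kappa E]$ in $M$ to a horizontal path $E(t)$ of unit vectors. Since $\kappa$ is antilinear, multiplication by a constant phase arranges $E(1)=\kappa E(0)$. By (\ref{claim}), the orthogonal projection $\frac12(E(t)-\kappa E(t))$ has constant norm $1/\sqrt2$. Its end points are antipodal, so the path has length at least $\pi/\sqrt2$.
\end{proof}

Lemmas \ref{lines}, \ref{orth} and \ref{exceptional} realize all the listed pairs. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{conj}}

Let $\Gamma$ be a group of CW-translations of a Finsler manifold as in (b). Theorem \ref{main} applies to each $\rho\in\Gamma$, so $\Ad(\rho)^2=1$. If (c) holds or $|\Gamma|$ is odd, then $\Ad(\rho)=1$. Thus $\Gamma$ centralizes $G$, and $\Gamma\backslash M$ is homogeneous. Clearly (b) implies (a).

Suppose that $G$ is simple and violates (c). We take the following spaces, with the involutions $\rho$ of Section 4.
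\begin{itemize}
\item In types $A_{2n-1}$ and $C_n$, $n\ge2$, use Lemma \ref{lines} with $k=2$ and $b_1=b_2$.
\item For $SO(N)$, $N\ge7$, use Lemma \ref{orth} with $H=U(2)\times SO(N-4)$.
\item In types $F_4$ and $E_6$, use Lemma \ref{exceptional}.
\end{itemize}
Theorem \ref{oni} gives $I_0(M)=G$. The connected centralizer of $\rho$ is not transitive. In the exceptional cases this is part of Lemma \ref{exceptional}. In the classical cases it preserves, respectively, the nonconstant functions
\begin{equation}\label{invariants}
|\langle v_1,Jv_2\rangle|,\qquad v_1^*sv_1,\qquad|\text{projection of $e$ to the first block}|.
\end{equation}
So $\{1,\rho\}\backslash M$ is not homogeneous.

Outside type $C_n$, these spaces are the orbits of the highest root line in $\mathbb P(\g^\C)$, with a multiple of the induced K\"ahler metric. This metric is Einstein. In type $A$ the orbit is a hypersurface of bidegree $(1,1)$ in a product of two equal projective spaces, and in the other types its second Betti number is one.

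If $G$ is not simple, take the Riemannian product of one such example with the spaces $G_i/T_i$ of the other factors, on which $\rho$ acts trivially. Its connected isometry group is $G$, by Theorem \ref{oni}. Hence (a) implies (c).

\section{Proof of Theorem \ref{classical}}

The listed maps are CW-translations by Lemmas \ref{lines} and \ref{orth}. Conversely, let $\rho$ be a CW-translation of an invariant Riemannian metric, with $\theta\ne1$. We go through the three classical pairs of Theorem \ref{main}.

\medskip\noindent\emph{The orthogonal groups.}
Here $\rho=r\nu'$, with $r$ a reflection and $\nu'$ an equivariant map of $O(N)/H$. All the maps $\rho_e=r_e\nu'$ are conjugate to $\rho$. Fix $x$, and let $P$ be a complex line in a complex block, or a whole real block of dimension at least three. The group $SO(P)$ fixes $\nu'x$, so the maps $\rho_e$ with $e\in P$ agree at $x$. By Theorem \ref{key}(2), $SO(P)$ fixes a $\rho_e$-geodesic $\gamma$ at $x$.

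Thus $P$ lies in one block of $\gamma(t)$. By continuity, the index of that block and the complex structure or orientation on $P$ are constant. Since $r_e$ reverses this structure, $\nu'$ preserves the block and reverses it too.

If $x$ has a one-dimensional block, with unit vector $e$, then $-r_e\in G$ fixes $x$ and the momentum of a $\rho_e$-geodesic. By Theorem \ref{key}(3) it fixes that geodesic, along which the unit vector therefore stays equal to $e$. So $\nu'$ reverses this block as well, and $\nu'=\nu$. Finally, $r\nu$ preserves the component $M$ only when $m$ is odd.

\medskip\noindent\emph{The symplectic groups.}
Here $\rho=s\nu$, with $s^2=1$, $s\ne\pm1$ and $\nu$ equivariant. We may replace $s$ by any conjugate. Let $T$ be the diagonal torus. A point of $M^T$ gives each coordinate a label $a$, which records its block and, for a complex block, the sign of the complex structure. For the other blocks we put $-a=a$.

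First take $s$ diagonal. Then $\Psi$ consists of long roots. By Theorem \ref{key}(3),(4), applied to the diagonal sign matrices, a $\rho$-geodesic at $x\in M^T$ lies in $Sp(1)^nx$. So $\nu$ preserves each block. Let $\ell(a)$ be the diameter of the long root sphere of $a$ if $\nu a\ne a$, and $0$ otherwise. Then $c^2$ is the sum of $\ell(a)^2$ over all coordinates.

Next take $s$ to interchange the first two coordinates and to be diagonal on the rest. Apply Theorem \ref{key}(3),(4) to the circle $\mathrm{diag}(z,z^{-1},1,\dots,1)$. The geodesics now lie in the product of $Sp(n-2)x$ with the orbit of the subgroup of the root $\varepsilon_1+\varepsilon_2$. The component of the end point in $Sp(n-2)x$ is the same as before. So if $x$ has first labels $(a,b)$, then
\begin{equation}\label{swap}
(\nu b,\nu a)\in\{(a,b),(-b,-a)\},\qquad d\big((a,b),(\nu b,\nu a)\big)^2=\ell(a)^2+\ell(b)^2,
\end{equation}
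where $d$ is measured in the orbit of that root subgroup.

As $c>0$, some label satisfies $\nu a=-a\ne a$. Every such block has dimension one, since otherwise the pair $(a,-a)$ violates (\ref{swap}). Taking $b$ in any other block gives $\nu b=-b$, so all complex blocks are reversed. Two different blocks without complex structure also violate (\ref{swap}). Hence $M$ and $\rho$ are as in Lemma \ref{lines}(2), for some $k$.

Moreover, (\ref{swap}) expresses the sizes of all short root spheres through the diameters $\ell_1,\dots,\ell_k$ of the long ones. The metric $\sum b_p\,g_{FS}$ with $b_p=4\ell_p^2/\pi^2$ has the same root spheres, so it is the given metric, and $c=c_b$. Lemma \ref{lines}(2) gives $k\le2$.

\medskip\noindent\emph{The unitary groups.}
Here $N=2n$ and $\rho=J$, by Lemma \ref{typeA}. From (\ref{pairs}),
$$a_{pq}+a_{rs}=a_{pr}+a_{qs}$$
whenever $p,q,r,s$ label four distinct coordinate lines. Taking $p=q$ and $r=s$ shows that at most one block has dimension greater than one. If there is such a block, label it $0$. Then $a_{pq}=a_{0p}+a_{0q}$ for distinct lines $p,q$. So the metric is that of Lemma \ref{lines}(1) with $b_p=a_{0p}$, and $c=c_b$. Hence $k\le3$.

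Otherwise $M=SU(2n)/T$. For $n=2$ this is case (1) with $k=3$, so let $n\ge3$. The number $b_p=\frac12(a_{pq}+a_{pr}-a_{qr})$ does not depend on $q$ and $r$. We have $a_{pq}=b_p+b_q$ and $c^2=\frac{\pi^2}4\sum b_p$, and the metric is $\sum b_p\,g_{FS}$. At most one weight, say $b_{2n}$, is not positive. If $b_{2n}\ge0$, the first four lines of any $\rho$-geodesic move along curves (\ref{curves}). Then $\eta\equiv0$, which is false.

Let $b_{2n}<0$ and $n\ge4$. Choose $x$ with $\eta(x)\ne0$ whose last two lines span a $J$-stable plane $P$. Let $\tau$ be $-1$ on $P$ and $1$ on $P^\perp$. The map $\tau\rho$ is the conjugate of $\rho$ by the scalar $i$ on $P$, and it agrees with $\rho$ at $x$. By Theorem \ref{key}(2), a $\rho$-geodesic at $x$ stays in the product of the flag manifolds of $P^\perp$ and $P$. The second factor contributes $\frac{\pi^2}4(b_{2n-1}+b_{2n})$ to $c^2$. So the other lines move along curves (\ref{curves}), and $\eta(x)=0$, a contradiction. The remaining case $n=3$, $b_6<0$ is excluded by Lemma \ref{six} below.

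\medskip
We turn to the last assertion of the theorem. For the spaces named there, Theorem \ref{oni} and the functions (\ref{invariants}) show that $\{1,\rho\}\backslash M$ is not homogeneous. On any other space, it suffices to show that the metric is symmetric or that all CW-translations centralize $G$, since the conjecture holds for symmetric spaces \cite{WO62}. By Theorem \ref{oni} we may assume $I_0(M)=G$. For $k=1$ in (1) and (2) we found a multiple of $g_{FS}$, and $SO(2n)/U(n)$ is symmetric.

There remains $SO(2n+1)/U(n)$ with $n$ even. Up to scale, its metrics are obtained by multiplying the first sum in (\ref{metric}) by some $\lambda>0$. The symmetric one has $\lambda=1$; let $c_1$ be its displacement. Let $u$ be the unit vector of the one-dimensional block. If $\rho_e$ is a CW-translation and $u=e$, then $u$ is constant along the $\rho_e$-geodesics, so $c=c_1$. If $u\perp e$, then $u$ must move to $-u$. The displacement there is less than $c_1$ for $\lambda<1$ and greater than $c_1$ for $\lambda>1$. Hence $\lambda=1$.

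\begin{lemma}\label{six}
If $b_6<0$, then $\rho=J$ is not a CW-translation of the metric $a_{pq}=b_p+b_q$ on $SU(6)/T$.
\end{lemma}

\begin{proof}
Suppose that it is. Choose an orthonormal basis with $Je_{2j-1}=e_{2j}$, let $P_j$ be spanned by $e_{2j-1},e_{2j}$, and let $x_0$ be the coordinate flag. Then $Jv=\Omega\bar v$ for a real matrix $\Omega$ with $\Omega^2=-1$. By Lemma \ref{typeA}, the $\rho$-geodesics at $x_0$ are the images of
$$\gamma(t)=R(t)x_0,\qquad R(t)=\exp(\pi t\Omega/2),$$
under the three-dimensional torus $T\cap Sp(3)$. Let $\tau$ be $-1$ on $P_2$ and $1$ on $P_1\oplus P_3$. It commutes with $\rho$ and fixes these geodesics. Call a Jacobi field $V$ along one of them \emph{admissible} if $\tau_*V=-V$ and $V(t+1)=\rho_*V(t)$.

\smallskip\noindent\emph{Step 1. Every $w\in T_{x_0}M$ with $\tau_*w=-w$ is the initial value of an admissible field along some $\rho$-geodesic at $x_0$.}

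Let $w\ne0$, and let $u_s$ be the initial vector of a $\rho$-geodesic at $\exp(sw)$. By Lemma \ref{ozols}, $u_s$ and $\tau_*u_s$ are fixed points of $\rho_*^{-1}\phi_1$, where $\phi_t$ is the geodesic flow. They are distinct for small $s>0$, and along a sequence $s\to0$ they have a common limit $u$. Work in a chart at $u$ in which $\tau_*$ is linear. A limit of their normalized differences gives a nonzero admissible field $V$ with $V(0)\in\R w$.

Suppose $V(0)=0$, so that $V(1)=0$. Since $\tau\rho$ is conjugate to $\rho$, the geodesic minimizes energy among all curves $y$ with $y(1)=\tau\rho y(0)$. The index form of this problem is nonnegative and vanishes on $V$, so $V$ lies in its kernel. Thus $V'(1)=\tau_*\rho_*V'(0)=-V'(1)$, and $V=0$. This contradiction proves Step 1.

\smallskip\noindent\emph{Step 2. We have $b_1=\dots=b_5=-3b_6$.}

The $\tau$-odd variations of $\gamma$ compatible with $\rho$ are $R(t)\exp(sY(t))x_0$. Here $Y(t)\in\mathfrak{su}(6)$ has entries only between $P_2$ and $P_1\oplus P_3$, and $Y(t+1)=\overline{Y(t)}$. With $v_p=R\exp(sY)e_p$, the energy is
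$$\sum_p b_p\int_0^1\big(|\dot v_p|^2-|\langle\dot v_p,v_p\rangle|^2\big)dt,$$
and $\langle\dot v_p,v_p\rangle=O(s^2)$. Among curves with $v(t+1)=Jv(t)$, the curve $Re_p$ lies in the kernel of $\int_0^1(|\dot v|^2-\frac{\pi^2}4|v|^2)dt$. So the energy is $c^2+s^2\mathcal Q(Y)+o(s^2)$, where
$$\mathcal Q(Y)=\sum_pb_p\int_0^1\big(|\dot Ye_p|^2+\pi\,\mathrm{Re}\langle\dot Ye_p,\Omega Ye_p\rangle\big)dt.$$
This form is nonnegative and vanishes on admissible fields. It splits over the two pairs $(P_1,P_2)$ and $(P_2,P_3)$, and over the real and imaginary parts of $Y$.

Consider the imaginary part $S$ for the pair $(P_1,P_2)$. It is symmetric and $S(t+1)=-S(t)$, so $S=\mathrm{Re}\sum_{k=1,3,\dots}C_ke^{i\pi kt}$ with complex symmetric $C_k$. Substitution gives
$$\mathcal Q(iS)=\frac{\pi^2}2\sum_kk\Big((k-1)\sum_{p<q}a_{pq}|(C_k)_{pq}|^2+\sum_{p=1}^4b_p|\epsilon_p(C_k)|^2\Big),$$
where
\begin{align*}
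\epsilon_1(C)&=-(C_{13}+iC_{14}),&\epsilon_2(C)&=-i(C_{23}+iC_{24}),\\
\epsilon_3(C)&=C_{13}+iC_{23},&\epsilon_4(C)&=i(C_{14}+iC_{24}).
\end{align*}
The map $C\mapsto\epsilon$ has a complex line as kernel, and its image is the hyperplane $\sum\epsilon_p=0$. Taking only $k=1$ shows that $\sum b_p|\epsilon_p|^2\ge0$ on this hyperplane. The form is nondegenerate there unless $\sum_{p=1}^4b_p^{-1}=0$. When it is nondegenerate, $\mathcal Q(iS)=0$ forces $C_k=0$ for $k>1$ and $\epsilon(C_1)=0$. The initial values for this pair then span at most $4+2$ real dimensions: four for the real part and two for $S$.

The sum of reciprocals is positive for $(P_1,P_2)$. If it were nonzero for $(P_2,P_3)$ as well, the initial values of admissible fields along $\gamma$ would span at most $12$ dimensions. Their images under a three-dimensional torus could not fill the $16$-dimensional space of Step 1. So $b_3^{-1}+b_4^{-1}+b_5^{-1}+b_6^{-1}=0$. The labels $1,\dots,5$ can be renumbered at will, and Step 2 follows.

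\smallskip\noindent\emph{Step 3. This last metric is impossible.}

Scale it so that $a_{p6}=1$ and $a_{pq}=3$ for distinct $p,q\le5$. Take a $\rho$-geodesic at $x=(l_1,\dots,l_6)$ near $x_0$, with initial velocity $\xi\in\h_x^\perp$. The matrix $Z=(a_{pq}\xi_{pq})$, taken with respect to the lines of $x$, is a multiple of its momentum. So $Z$ commutes with $J$. At $x_0$ the eigenvalues of $Z$ are $\pm\pi i/2$ and $\pm3\pi i/2$. By compactness, near $x_0$ they have modulus less than $5\pi/2$.

Let $Z'$ be the compression of $Z$ to $l_6^\perp$, extended by zero. The curve $\exp(tZ)\exp(-\frac23tZ')x$ has initial velocity $\xi$ and constant momentum, so it is the geodesic. Put $g=\exp(Z)\exp(-\frac23Z')$. The antiunitary map $\sigma=g^{-1}J$ preserves every $l_p$, so $\sigma^2=1$. The map $\exp(-Z)J$ commutes with $Z$ and preserves $l_6$, so it commutes with $Z'$. Hence $\sigma^2=1$ reads
$$\exp(\tfrac43Z')=-\exp(2Z).$$
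This operator commutes with $Z$ and is the identity on $l_6$. So it is the identity on the smallest $Z$-stable subspace $\mathcal C$ containing $l_6$.

On $\mathcal C$, the eigenvalues of $-iZ$ therefore lie in $\{\pm\frac\pi2,\pm\frac{3\pi}2\}$. Those of $-iZ'$ on $\mathcal C\cap l_6^\perp$ lie in $\frac{3\pi}2\mathbb Z$. Since $l_6$ is cyclic, the latter strictly interlace the former, so they vanish. Thus $Z'=0$ on $\mathcal C$ and $Z'=Z$ on $\mathcal C^\perp$. It follows that $Z'$ commutes with $Z$, and $\sigma$ commutes with $g$.

Choose unit vectors $v_p\in l_p$ fixed by $\sigma$. Then $\omega_{pq}=\langle v_p,gv_q\rangle$ is real. So the function (\ref{quartic}) vanishes near $x_0$. It is real analytic and not identically zero, which is a contradiction. This proves the lemma, and with it Theorem \ref{classical}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BdS} A. Borel and J. de Siebenthal, Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos, Comment. Math. Helv. 23 (1949), 200--221.
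\bibitem{DH} S. Deng and Z. Hou, The group of isometries of a Finsler space, Pacific J. Math. 207 (2002), 149--155.
\bibitem{DW} S. Deng and J. A. Wolf, Locally symmetric homogeneous Finsler spaces, Int. Math. Res. Not. IMRN (2013), 4223--4242.
\bibitem{DX} S. Deng and M. Xu, Clifford-Wolf homogeneous Randers spaces, arXiv:1206.3082.
\bibitem{KA} V. G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem{ON62} A. L. Onishchik, Inclusion relations between transitive compact transformation groups, Trudy Moskov. Mat. Obshch. 11 (1962), 199--242.
\bibitem{ON94} A. L. Onishchik, Topology of Transitive Transformation Groups, Johann Ambrosius Barth, Leipzig, 1994.
\bibitem{OZ} V. Ozols, Critical points of the displacement function of an isometry, J. Differential Geom. 3 (1969), 411--432.
\bibitem{dS} J. de Siebenthal, Sur les groupes de Lie compacts non connexes, Comment. Math. Helv. 31 (1956), 41--89.
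\bibitem{WO62} J. A. Wolf, Locally symmetric homogeneous spaces, Comment. Math. Helv. 37 (1962), 65--101.
\bibitem{WO23} J. A. Wolf, On the Homogeneity Conjecture, arXiv:2303.16365.
\bibitem{YZ} Z. Yan and H. Zhang, Normal homogeneous counterexamples to Wolf's Homogeneity Conjecture, arXiv:2611.28771.
\end{thebibliography}

\end{document}
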